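\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Sp{{\mathbb S}^2}
\newcommand\cK{{\mathcal K}}
\newcommand\pa{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Smoothing effect by a maximum principle]
{A maximum principle proof of the smoothing effect
for the homogeneous Boltzmann equation with measure initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morimoto and Yang proved Villani's conjecture that the homogeneous Boltzmann
equation with a non-cutoff cross section of Maxwellian type smooths every initial
measure other than a Dirac mass. We give a short proof, valid for all positive
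times, which needs no energy estimate, moment bound or entropy.
It rests on one elementary inequality, satisfied wherever a radial function touches
the modulus of the characteristic function from above, and on three explicit
choices of that function. The same argument gives Gevrey regularity.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

This note concerns the Cauchy problem for the spatially homogeneous Boltzmann
equation
\begin{equation}\label{bol}
\pa_t f(t,v)=Q(f,f)(t,v),\qquad f(0,\cdot)=F_0,
\end{equation}
where $v\in\RR^3$ and $F_0$ is a probability measure. For a cross section of
Maxwellian type, the collision operator is
\[
Q(f,f)(v)=\int_{\RR^3}\int_{\Sp}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)
\big\{f(v_*')f(v')-f(v_*)f(v)\big\}\,d\sigma\,dv_*,
\]
with
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
\]
After the usual symmetrization, the kernel $b=b(\cos\theta)\ge0$ is supported in
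$0\le\theta\le\pi/2$. It is integrable away from $\theta=0$, and grazing collisions
produce the singularity
\begin{equation}\label{sing}
\lim_{\theta\to0+}\theta^{2+2s}\,b(\cos\theta)=K
\qquad\text{for some } 0<s<1,\ K>0 .
\end{equation}
Thus $b\sin^\alpha(\theta/2)$ is integrable on $\Sp$ when $\alpha>2s$, and we put
\[
A=\int_{\Sp}b(\cos\theta)\sin^2\frac\theta2\,d\sigma\in(0,\infty).
\]

Dirac masses are stationary solutions of \eqref{bol}. Villani conjectured that all
other measures are smoothed instantly, and Morimoto and Yang \cite{MY} proved it.
They establish a time degenerate coercivity estimate by a microlocal covering
argument, treating separately the data carried by a line, and insert it into a
weighted $L^2$ estimate based on \cite{ADVW,MUXY}. This gives smoothness for a short
time. Moment and entropy bounds extend it to all times if $F_0$ has a finite second
moment, or a finite first moment and $s<1/2$. Morimoto, Wang and Yang \cite{MWY1}
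removed these moment conditions, again through the entropy.

Another route to coercivity, taken in \cite{MWY2}, starts from Fournier's theorem
\cite{Fournier} that the solution has full support at positive times. Tu and Wang
\cite{TW} recently followed it for the Debye--Yukawa kernel, using reverse Povzner
inequalities to show that the solution never becomes a Dirac mass. They also
conclude with the weighted $L^2$ estimate. Our aim is to replace all of these tools,
for the kernels \eqref{sing}, by a maximum principle in the Fourier variable.

We use the function spaces of Cannone and Karch \cite{CK}. Write
$\|g\|_\alpha=\sup_{\xi\ne0}|g(\xi)|/|\xi|^\alpha$. Let $\cK^\alpha$ consist of the
Fourier transforms $\varphi$ of probability measures on $\RR^3$ for which
$\|\varphi-1\|_\alpha<\infty$, with the distance $\|\varphi-\tilde\varphi\|_\alpha$,
and let $\tilde P_\alpha$ be the corresponding metric space of measures.
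If $2s<\alpha\le2$ and $F_0\in\tilde P_\alpha$, then \eqref{bol} has a unique
solution $f(t,\cdot)=F_t$ in $C([0,\infty),\tilde P_\alpha)$, see \cite{CK,M}.
Its characteristic function $\psi(t,\xi)=\int e^{-iv\cdot\xi}\,dF_t(v)$ is continuous
in $(t,\xi)$ and $C^1$ in $t$, and for $\xi\neq0$ it satisfies Bobylev's equation
\begin{equation}\label{bob}
\pa_t\psi=\lim_{\varepsilon\to0}\int_{\theta>\varepsilon}
b(\cos\theta)\,(\psi^+\psi^--\psi)\,d\sigma
\end{equation}
(see the Appendix). From now on $\theta\in[0,\pi/2]$ is the angle between $\xi$ and
$\sigma$, and for any function $g(t,\xi)$ we write $g^\pm=g(t,\xi^\pm)$, where
\[
\xi^\pm=\frac{\xi\pm|\xi|\sigma}{2},\qquad
|\xi^+|=|\xi|\cos\frac\theta2,\qquad |\xi^-|=|\xi|\sin\frac\theta2 .
\]

Here is the result.

\begin{theo}\label{main}
Assume \eqref{sing} and $2s<\alpha\le2$. Let $f\in C([0,\infty),\tilde P_\alpha)$ be
the solution of \eqref{bol} for a datum $F_0\in\tilde P_\alpha$ which is not a Dirac
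mass. Then $f(t,\cdot)\in H^\infty(\RR^3)$ for every $t>0$. More precisely, whenever
$0<\tau<T<\infty$, there is $a>0$ such that
\begin{equation}\label{decay}
|\psi(t,\xi)|\le 2\,e^{-a(t-\tau)|\xi|^{2s}}
\qquad\text{for } \tau\le t\le T,\ \xi\in\RR^3 .
\end{equation}
\end{theo}

The first assertion contains all parts of \cite[Theorem 1.3]{MY}, as well as its
extension to all times in \cite{MWY1}. The bound \eqref{decay} is Gevrey regularity
of order $1/(2s)$. Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV} obtained
this regularity for data of finite energy and entropy, with additional moments when
$s$ is close to $1$.

The proof uses two lemmas. Put
\[
u(t,\xi)=|\psi(t,\xi)|\in[0,1],\qquad
D(t,\xi)=\int_{\Sp}b(\cos\theta)\,(1-u^-)\,d\sigma\ge0 .
\]
The function $D$ is the one which carries the coercivity in \cite{ADVW,MY}. It is
finite because $1-u^-\le\|1-\psi(t)\|_\alpha|\xi^-|^\alpha$.

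\begin{defi}
Let $0\le t_0<t_1<\infty$ and let $B\subset\RR^3$ be a closed ball centered at $0$.
A \emph{barrier} on $[t_0,t_1]\times B$ is a positive continuous function $G(t,\xi)$
which is $C^1$ in $t$ and is a nonincreasing function of $|\xi|$ for each $t$.
It \emph{touches} $u$ at $(t,\xi)\in(t_0,t_1]\times(B\setminus\{0\})$ if
\[
u\le G\ \text{ on }[t_0,t]\times B\qquad\text{and}\qquad u(t,\xi)=G(t,\xi).
\]
\end{defi}

\begin{lemm}[Maximum principle]\label{max}
Let $G$ be a barrier on $[t_0,t_1]\times B$.
\begin{enumerate}
\item[(i)] If $u<G$ for $t=t_0$ and also for $\xi=0$, then either $u<G$ on all of
$[t_0,t_1]\times B$, or $G$ touches $u$ at some point.
\item[(ii)] At any point where $G$ touches $u$,
\begin{equation}\label{contact}
G\,D\le-\pa_tG+\int_{\Sp}b(\cos\theta)\,u^-\,(G^+-G)\,d\sigma .
\end{equation}
\end{enumerate}
\end{lemm}

\begin{lemm}[Pointwise coercivity]\label{coer}
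Under the assumptions of Theorem \ref{main}, for $0<\tau<T<\infty$ there are
$\kappa,R_0>0$ such that
\[
D(t,\xi)\ge\kappa|\xi|^{2s}\qquad\text{for }\tau\le t\le T,\ |\xi|\ge R_0 .
\]
\end{lemm}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa,R_0$ from Lemma \ref{coer}, and choose $a>0$ so small that
\begin{equation}\label{choice}
aTR_0^{2s}<\log2,\qquad a(1+2AT)<\kappa .
\end{equation}
Let $G(t,\xi)=2e^{-a(t-\tau)|\xi|^{2s}}$, which equals $2$ for $t=\tau$ and for
$\xi=0$. Suppose that \eqref{decay} fails. Then it fails in $[\tau,T]\times B$ for
some ball $B$, and by Lemma \ref{max}(i) $G$ touches $u$ at a point $(t,\xi)$.
There $G=u\le1$, so $|\xi|\ge R_0$ by \eqref{choice}.

Write $G^+=Ge^y$, where $y=a(t-\tau)|\xi|^{2s}\big(1-\cos^{2s}(\theta/2)\big)$.
Since $x\le x^s$ on $[0,1]$,
\[
0\le y\le a(t-\tau)|\xi|^{2s}\sin^2\frac\theta2\le a(t-\tau)|\xi^-|^{2s}.
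\]
As $\xi^-\in B$, the last bound gives $u^-e^y\le G^-e^y\le2$. Together with
$e^y-1\le ye^y$, this yields
\begin{equation}\label{absorb}
u^-(G^+-G)=G\,u^-(e^y-1)\le2Gy\le2aT\,G\,|\xi|^{2s}\sin^2\frac\theta2 .
\end{equation}
Inserting \eqref{absorb} into \eqref{contact} and dividing by $G$, we find
\[
\kappa|\xi|^{2s}\le D(t,\xi)\le a(1+2AT)|\xi|^{2s},
\]
which contradicts \eqref{choice}. Hence \eqref{decay} holds. Taking $t=T$ and
$\tau=T/2$, we get $f(T,\cdot)\in H^\infty(\RR^3)$ from Plancherel's theorem, and
$T>0$ is arbitrary.
\end{proof}

Several ingredients have precedents. Pointwise estimates for Bobylev's equation are
a standard tool, see for example \cite{BCG}, and Desvillettes, Furioli and Terraneo
\cite{DFT} used pointwise bounds with exponents concave in $|\xi|^2$ to propagate
Gevrey regularity. Working in a ball of frequencies, and absorbing the excess weight
into $\psi(\xi^-)$ as in \eqref{absorb}, are ideas used in \cite{BHRV} within an
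$L^2$ estimate. Comparison and first contact arguments in the velocity variable
appear in \cite{GPV,Silvestre}. Starting at a positive time, so as to avoid the
degeneracy of $F_0$, follows \cite{Fournier,MWY2}. Subsection \ref{strict} is a
Fourier counterpart of Fournier's support argument, and it is related to the
computation of $\pa_t|\psi|^2$ at $t=0$ in \cite[Section 2.2]{MY}. No result of
these papers is used here.

Both lemmas are proved in Section \ref{s2}. The Appendix states the existence
theorem which defines the solution, and checks that \eqref{bob} holds pointwise.

\section{Pointwise coercivity estimate}\label{s2}

After proving the maximum principle, we apply it twice. A constant barrier shows
that $u<1$ away from $\xi=0$ at a small positive time. A quadratic barrier then
keeps $u$ away from $1$ on an annulus up to time $T$.

\subsection{Proof of Lemma \ref{max}}
(i) If the compact set $\{u\ge G\}\subset[t_0,t_1]\times B$ is not empty, take a
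point $(t,\xi)$ in it with $t$ minimal. Then $t>t_0$ and $\xi\ne0$. Since $u<G$ on
$[t_0,t)\times B$, continuity shows that $G$ touches $u$ at $(t,\xi)$.

(ii) At the touching point $u=G>0$. Hence $u$ is differentiable in $t$ there, and
$\pa_tu=\re(\omega\,\pa_t\psi)$ with $\omega=\overline{\psi(t,\xi)}/u(t,\xi)$.
The function $(u-G)(\cdot,\xi)$ vanishes at $t$ and is nonpositive on $[t_0,t]$, so
$\pa_tG\le\pa_tu$. Moreover $|\omega|=1$ and $\xi^+\in B$, so
\[
\re\big(\omega(\psi^+\psi^--\psi)\big)\le G^+u^--G=u^-(G^+-G)-G(1-u^-).
\]
Multiply by $b$, integrate over $\{\theta>\varepsilon\}$ and let $\varepsilon\to0$.
The left side tends to $\pa_tu$ by \eqref{bob}. On the right, $u^-(G^+-G)$ and
$1-u^-$ are nonnegative, and monotone convergence gives \eqref{contact}. \qed

\subsection{Strict inequality at a small positive time}\label{strict}
We now begin the proof of Lemma \ref{coer}. The identity
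\[
1-u(t,\xi)^2=\iint\big\{1-\cos\big((v-w)\cdot\xi\big)\big\}\,dF_t(v)\,dF_t(w)
\]
shows that
\begin{equation}\label{lattice}
u(t,\xi)=1\iff (v-w)\cdot\xi\in2\pi\ZZ\ \text{ for all }v,w\in\supp F_t .
\end{equation}
Since $\supp F_0$ contains two points, $u(0,\xi_0)<1$ for some $\xi_0$. By
continuity $u(t,\xi_0)<1$ for all small $t$. Decreasing $\tau>0$ only strengthens
Lemma \ref{coer}, so we may assume that $F_\tau$ is not a Dirac mass. We claim that
\begin{equation}\label{less}
u(\tau,\xi)<1\qquad\text{for all }\xi\ne0 .
\end{equation}

Suppose that $u(\tau,\xi)=1$ for some $\xi\ne0$. Then the barrier $G\equiv1$, on the
time interval $[0,\tau]$, touches $u$ at $(\tau,\xi)$, and \eqref{contact} gives
$D(\tau,\xi)=0$. By \eqref{sing}, $b>0$ on a set
$\Gamma=\{\sigma\in\Sp:0<\theta<\theta_0\}$. Since $u$ is continuous,
$u(\tau,\xi^-)=1$ for all $\sigma\in\Gamma$. Take two distinct points
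$v,w\in\supp F_\tau$. By \eqref{lattice}, the continuous function
\[
\sigma\longmapsto(v-w)\cdot\xi^-=\tfrac12(v-w)\cdot(\xi-|\xi|\sigma)
\]
maps the connected set $\Gamma$ into $2\pi\ZZ$, so it is constant on $\Gamma$.
This puts $\Gamma$, a nonempty open subset of the sphere, inside a plane, which is
impossible. Thus \eqref{less} holds.

\subsection{A uniform bound on an annulus}
Put $R=2e^{AT}$. By \eqref{less},
\[
m=\max_{1\le|\xi|\le2R}u(\tau,\xi)<1 .
\]
On $[\tau,T]\times\{|\xi|\le2R\}$ consider
\[
G(t,\xi)=1+\delta\big(1-e^{-2At}|\xi|^2\big),\qquad\delta=\frac{1-m}{4R^2}.
\]
We have $G>m$ throughout this set, and $G>1$ where $|\xi|\le1$. Hence $G$ is a
barrier, and $u<G$ for $t=\tau$ and for $\xi=0$. Furthermore,
\[
\pa_tG=2A\,\delta e^{-2At}|\xi|^2,\qquad
G^+-G=\delta e^{-2At}|\xi|^2\sin^2\frac\theta2 .
\]
At a touching point, \eqref{contact} and $u^-\le1$ would give
\[
0\le GD\le(-2A+A)\,\delta e^{-2At}|\xi|^2<0 .
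\]
So there is no such point, and $u<G$ by Lemma \ref{max}(i). In particular,
\begin{equation}\label{annulus}
1-u(t,\eta)\ge3\delta\qquad\text{for }\tau\le t\le T,\ R\le|\eta|\le2R .
\end{equation}

\subsection{The conclusion}
On $[0,\pi/2]$ we have $\theta/3\le\sin(\theta/2)\le\theta/2$. Therefore
$R\le|\xi^-|\le2R$ whenever $3R/|\xi|\le\theta\le4R/|\xi|$. If $|\xi|\ge R_0$ with
$R_0$ large, these angles are so small that
$b(\cos\theta)\sin\theta\ge\frac K2\theta^{-1-2s}$. For $\tau\le t\le T$,
\eqref{annulus} then gives
\[
D(t,\xi)\ge3\pi\delta K\int_{3R/|\xi|}^{4R/|\xi|}\theta^{-1-2s}\,d\theta
=\kappa|\xi|^{2s},
\]
where $\kappa=3\pi\delta K\int_{3R}^{4R}x^{-1-2s}\,dx>0$. This proves
Lemma \ref{coer}. \qed

\section{Appendix}\label{ap}

The solution in Theorem \ref{main} is the one provided by the following result. It
is due to Cannone and Karch \cite{CK} under a stronger condition on the singularity,
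and to Morimoto \cite{M} in general.

\begin{theo}\label{exist}
Assume \eqref{sing} and $2s<\alpha\le2$. For every $\psi_0\in\cK^\alpha$, equation
\eqref{bob} has exactly one solution $\psi\in C([0,\infty),\cK^\alpha)$ with
$\psi(0)=\psi_0$.
\end{theo}

These papers produce classical solutions. For completeness, we check that the
regularity used above already follows from the time integrated equation. The
reflection used in the proof is taken from \cite{M}.

\begin{prop}
Assume \eqref{sing} and $2s<\alpha\le2$. If $\psi\in C([0,\infty),\cK^\alpha)$
satisfies \eqref{bob} integrated in time, then $\psi$ is continuous in $(t,\xi)$ and
$C^1$ in $t$, and \eqref{bob} holds for all $t\ge0$ and $\xi\ne0$.
\end{prop}

\begin{proof}
Characteristic functions are continuous, and convergence in $\cK^\alpha$ implies
locally uniform convergence. Hence $\psi$ is continuous in $(t,\xi)$. It remains to
show that the right side of \eqref{bob} exists and is continuous in $t$.

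Fix $\xi\ne0$ and $T>0$, and put $M=\sup_{t\le T}\|1-\psi(t)\|_\alpha$. For $t\le T$,
\[
\int|e^{iv\cdot\eta}-1|^2\,dF_t(v)=2\re\big(1-\psi(t,\eta)\big)\le2M|\eta|^\alpha .
\]
Let a tilde indicate that $\sigma$ has been rotated by $\pi$ about $\xi$. This
preserves $\theta$ and $d\sigma$, and $\xi^-+\tilde\xi^-=2\sin^2(\theta/2)\,\xi$.
Apply the identity $z+\tilde z-2=(z\tilde z-1)-(z-1)(\tilde z-1)$ to
$z=e^{iv\cdot\xi^-}$, and integrate against $e^{-iv\cdot\xi}\,dF_t(v)$.
The Cauchy--Schwarz inequality gives
\[
|\psi^++\tilde\psi^+-2\psi|
\le(2M)^{1/2}|\xi^-+\tilde\xi^-|^{\alpha/2}+2M|\xi^-|^\alpha .
\]
Also $|\psi^+(\psi^--1)|\le M|\xi^-|^\alpha$. The truncated integral in \eqref{bob}
equals
\[
\int_{\theta>\varepsilon}b(\cos\theta)
\Big\{\tfrac12\big(\psi^++\tilde\psi^+-2\psi\big)+\psi^+(\psi^--1)\Big\}\,d\sigma .
\]
The expression in braces is continuous in $t$, and its modulus is at most
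$C\sin^\alpha(\theta/2)$ with $C$ independent of $t\le T$. Since
$b\sin^\alpha(\theta/2)$ is integrable, dominated convergence finishes the proof.
\end{proof}

\end{document}
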